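\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Isotrivial families of singular curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective $K3$ surface of genus $p$ and Picard number one. We show that if a curve moves on $X$ with constant normalization, then its geometric genus is at most a fraction $O(\log p/\sqrt p)$ of its arithmetic genus, whatever its class and its singularities. If $X$ is very general and $p<3000$, we deduce that no curve in the primitive class moves in this way.
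\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with curves that move on a complex projective $K3$ surface $X$ without moving in moduli. By an \emph{isotrivial family of genus $g$} on $X$, we mean a dominant morphism
$$f : B\times C\lra X,$$
where $B$ is a smooth connected curve, $C$ is a smooth connected projective curve of genus $g$, and each of the maps $f_b : C\to X$ is birational onto its image. The images may have arbitrary singularities.

Such a family exists exactly when $X$ is rationally dominated by a product of two curves. Kummer surfaces have this property, and so do the double planes of \cite{Par88}. A very general polarized $K3$ surface is expected not to have it, see \cite[Section 3]{CG26}. However, the Hodge-theoretic obstruction of Deligne and Schoen \cite{Del72, Sch96} vanishes for $K3$ surfaces because of the Kuga-Satake construction, and the question is open.

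Assume that $\Pic(X)=\Z H$, with $H$ ample and $H^2=2p-2$. The curves in $|nH|$ have arithmetic genus $1+n^2(p-1)$. Our main result shows that, for large $p$, the singularities of an isotrivial family account for almost all of this genus (see Theorem \ref{theorem:explicit} for explicit bounds).

\begin{theorem}\label{theorem:main}
There is an absolute constant $K$ such that any isotrivial family of genus $g$ on $X$ whose members lie in $|nH|$ satisfies
$$g-1\leq K\,n^2\sqrt p\,\log p.$$
\end{theorem}

In other words, above this bound, the map to $\mathcal M_g$ has finite fibers on the entire locus of integral curves of geometric genus $g$ in $|nH|$. Above a somewhat larger bound, a first-order statement holds.

\begin{theorem}\label{theorem:first-order}
Let $C$ be a smooth connected projective curve of genus $g$, and let $\nu : C\to X$ be birational onto a member of $|nH|$. If $g-1>7n^2p^{2/3}$, then $H^0(C, \nu^*T_X)=0$.
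\end{theorem}

Hodge theory bounds the genus from the other side. Together, the two bounds answer the question for the primitive class in a long range of degrees (see Theorem \ref{theorem:very-general}).

\begin{theorem}\label{theorem:intro-very-general}
A very general polarized $K3$ surface of genus $p<3000$ carries no isotrivial family of curves in $|H|$.
\end{theorem}

We do not settle the question in general. On a very general $X$, our results leave open the families whose genus lies between $512$ and the bound of Theorem \ref{theorem:explicit}.

\bigskip

The closest earlier results deal with smooth curves. Dutta and Huybrechts \cite{DH22} study their variation in moduli through the restriction of $T_X$, and Chen and Gounelas \cite{CG26} study isotrivial families of smooth curves. For singular curves, families with maximal variation are constructed in \cite{CG22}, and the lower bound $g\geq 512$ on a very general $X$ appears in \cite{CG26}. For the primitive class, that bound alone covers $p<512$.

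\bigskip

Our proof evaluates the jet differentials of Green and Griffiths \cite{GG80} along the direction in which the curve moves. This gives a map from a bundle of large rank and small second Chern class to the structure sheaf of the normalization, and we control the subsheaves of its kernel by computing a Tannaka group. That computation is related to the algebraic holonomy of \cite{BK08} and to the formal symplectic geometry of \cite{Kap99}. For $n=1$ the kernel is stable, and we conclude as Lazarsfeld does in \cite{Laz86}. For $n>1$ we give the curve the weight $1/n$ by means of a Frobenius pullback, using the technique of Langer \cite{Lan04} to bound instability. Section 2 collects preliminary results and section 3 deals with jet differentials. Section 4 proves Theorems \ref{theorem:main} and \ref{theorem:first-order}, and section 5 proves Theorem \ref{theorem:intro-very-general}.

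\section{Conventions and preliminary lemmas}

\subsection{Sheaves on $K3$ surfaces}

\subsubsection{}
Let $(X, H)$ be a polarized $K3$ surface over an algebraically closed field. The degree of a coherent sheaf $G$ is $c_1(G)\cdot H$, its slope is denoted by $\mu(G)$, and stability means slope stability. If $G$ has rank $r$, the Riemann-Roch theorem reads
$$\chi(G)=2r+\ch_2(G),\qquad \chi(G, G)=2r^2+2r\ch_2(G)-c_1(G)^2.$$
A stable sheaf $G$ is simple, so that $\chi(G, G)\leq 2$ by Serre duality. This gives
\begin{equation}\label{equation:Mukai}
2r\ch_2(G)\leq c_1(G)^2+2-2r^2.
\end{equation}
By the Hodge index theorem, it follows that
\begin{equation}\label{equation:Bogomolov}
\ch_2(G)\leq \frac{r\,\mu(G)^2}{2H^2}.
\end{equation}
Both inequalities hold in every characteristic.

\subsubsection{}\label{subsubsection:category}
Assume that the ground field is $\C$. The Ricci-flat K\"ahler metric in the class $H$ \cite{Yau78} has holonomy $SU(2)$. The bundles $S^j=\Sym^jT_X$, $j\geq 0$, are therefore Hermite-Einstein with irreducible holonomy, hence stable of degree $0$ by \cite[Theorem V.8.3]{Kob87}.

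Let $\cC$ be the full subcategory of those vector bundles on $X$ that are iterated extensions of bundles $S^j$. Its objects are semistable of degree $0$.

\begin{lemma}\label{lemma:subobjects}
Let $E$ be an object of $\cC$, and let $G$ be a saturated subsheaf of $E$ of degree $0$. Then $G$ and $E/G$ are objects of $\cC$.
\end{lemma}

\begin{proof}
We use induction on the rank. Choose an exact sequence
$$0\lra E'\lra E\lra S^j\lra 0$$
with $E'$ in $\cC$. The sheaf $G'=G\cap E'$ and the image of $G$ in $S^j$ have nonpositive degrees, so both have degree $0$. By induction, $G'$ and $E'/G'$ lie in $\cC$. Dividing by $G'$, we may assume that $G$ injects into $S^j$.

If $G$ is nonzero, stability shows that this injection is an isomorphism outside a finite set. Since $G$ is reflexive, it is an isomorphism, and $E=E'\oplus G$.
\end{proof}

The kernel of a morphism in $\cC$ is saturated of degree $0$, so the kernel and the image lie in $\cC$. The image and its saturation are locally free of the same degree, hence equal. Thus $\cC$ is abelian and its morphisms have constant rank. By the Clebsch-Gordan formula, $\cC$ is closed under tensor products and duals. It is therefore a neutral Tannakian category, and the fiber at any point of $X$ is a fiber functor.

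\subsection{Thickenings of plane curve singularities}

Let $k$ be an algebraically closed field of characteristic $\ell>0$. Let $f$ be a reduced nonunit of $O=k[[x, y]]$. Put $A=O/f$, let $\widetilde A$ be the normalization of $A$, and let $\delta=\dim_k\widetilde A/A$.

Let $a$ be an integer with $1\leq a\leq \ell$. An element $z$ of $\widetilde A$ lifts to the total ring of fractions of $O/f^a$, and the $\ell$-th power of the lift only depends on $z$. Let $M_a$ be the $O$-module generated by these $\ell$-th powers. It contains $O/f^a$.

\begin{lemma}\label{lemma:local}
The quotient $M_a/(O/f^a)$ has dimension at most $a^2\delta$ over $k$.
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Write $\widetilde A$ as a product of copies of $k[[t]]$, and denote by a prime the derivative with respect to $t$. After a linear change of coordinates, $x$ and $y'$ are nonzero in every factor.

We first deform the normalization map to an immersion. Let $\Lambda=k[[\tau]]$, with fraction field $L$. Consider the finite morphism
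$$O[[\tau]]\lra \widetilde A_\tau=\widetilde A[[\tau]],\qquad (x, y)\mapsto (x+\tau t, y).$$
As an $O[[\tau]]$-module, $\widetilde A_\tau$ is Cohen-Macaulay of codimension $1$, so it is presented by a square matrix. The determinant $f_\tau$ of this matrix reduces to $f$ modulo $\tau$, up to a unit. The morphism from $A_\tau=O[[\tau]]/f_\tau$ to $\widetilde A_\tau$ is injective modulo $\tau$. Hence it is injective, and its cokernel $N$ is a free $\Lambda$-module of rank $\delta$.

Let $h\in\Lambda[x]$ be the characteristic polynomial of $x$ acting on $N$. It kills $N$ and reduces to $x^\delta$ modulo $\tau$. Put $P=O[[\tau]]/f_\tau^a$, and let $M\subset h^{-\ell}P$ be the $P$-module generated by the $\ell$-th powers of the elements of $\widetilde A_\tau$. Since $(\tau, f_\tau^a, h^\ell)$ is a regular sequence, $h^{-\ell}P/P$ is finite and free over $\Lambda$, and so is its submodule $M/P$. Reduction modulo $\tau$ maps $M/P$ onto $M_a/(O/f^a)$. It is thus enough to bound the rank of $M/P$ by $a^2\delta$.

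Let $\mathfrak m$ be a maximal ideal of $A_\tau[1/\tau]$, and put $\delta_{\mathfrak m}=\dim_LN_{\mathfrak m}$. These numbers add up to $\delta$, so it suffices to prove that
$$\dim_L(M/P)_{\mathfrak m}\leq a^2\delta_{\mathfrak m}.$$

The elements $x'+\tau$ and $y'$ generate the unit ideal of $\widetilde A_\tau[1/\tau]$. For general $(u, v)\in k^2$, the element $w=v(x'+\tau)-uy'$ is therefore a unit at the primes above $\mathfrak m$. Let
$$e=u\,\partial_xf_\tau+v\,\partial_yf_\tau,$$
and let $\mathfrak c$ be the conductor of $A_\tau[1/\tau]$. We apply the formula relating the conductor and the different \cite[III, \S 6]{Ser79} to the projection $vx-uy$. It shows that $e$ generates the ideal $w\mathfrak c$ of $\widetilde A_\tau[1/\tau]$. Since $A_\tau$ is Gorenstein, the quotient of $(\widetilde A_\tau)_{\mathfrak m}$ by $e$ has dimension $2\delta_{\mathfrak m}$ over $L$.

The substitution $(x, y)\mapsto (x+\tau t+u\epsilon,\ y+v\epsilon)$ sends $f_\tau$ to $e\epsilon$ modulo $\epsilon^2$. It defines a ring homomorphism
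$$P_{\mathfrak m}\lra T=(\widetilde A_\tau)_{\mathfrak m}[\epsilon]/(\epsilon^a).$$
Filter the two sides by the powers of $f_\tau$ and of $\epsilon$. On the $i$-th graded pieces, we find the inclusion of $(A_\tau)_{\mathfrak m}$ in $(\widetilde A_\tau)_{\mathfrak m}$ followed by multiplication by $e^i$. The homomorphism is thus injective, and its cokernel has dimension
$$\sum_{i=0}^{a-1}(\delta_{\mathfrak m}+2i\delta_{\mathfrak m})=a^2\delta_{\mathfrak m}.$$
In particular, $P_{\mathfrak m}$ and $T$ have the same total ring of fractions. The ring $T$ contains a lift of every element of $\widetilde A_\tau$, so it contains $M_{\mathfrak m}$. This gives the required bound.
\end{proof}

\section{Jet differentials on $K3$ surfaces}

In this section, $X$ is a complex projective $K3$ surface with a fixed holomorphic symplectic form.

\subsection{The holonomy of the bundle of Darboux frames}

\subsubsection{}
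Let $V$ be a $2$-dimensional complex symplectic vector space and let $m\geq 1$. Let $\Gamma=\Gamma_m$ be the group of $m$-jets of local symplectic automorphisms of $(V, 0)$. It is the semidirect product of $SL(V)$ and a unipotent group $U$. Passing to Hamiltonian functions, we have
$$\Lie\Gamma=\bigoplus_{j=2}^{m+1}\Sym^jV^\vee,$$
with the truncated Poisson bracket. The summand of degree $2$ is $\mathfrak{sl}(V)$.

The $m$-jets of Darboux charts $(V, 0)\to (X, x)$ form a holomorphic principal $\Gamma$-bundle over $X$. If $W$ is a finite-dimensional representation of $\Gamma$, we write $W_X$ for the associated vector bundle. For instance, $V_X=T_X$. Since the irreducible representations of $\Gamma$ are the $\Sym^jV$, the bundle $W_X$ is an object of the category $\cC$ of \ref{subsubsection:category}.

\begin{proposition}\label{proposition:holonomy}
Every subobject of $W_X$ in $\cC$ is of the form $W'_X$ for some subrepresentation $W'$ of $W$.
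\end{proposition}

\begin{proof}
Choose a Darboux chart at a point $x$, and let $\Pi$ be the Tannaka group of $\cC$ at $x$. The exact tensor functor $W\mapsto W_X$ corresponds to a homomorphism $\Pi\to\Gamma$, see \cite[Section 2]{DM82}. Let $\Gamma'$ be its image. The subobjects of $W_X$ correspond to the $\Gamma'$-stable subspaces of $W$, so it suffices to show that $\Gamma'=\Gamma$.

The $S^j$ are simple objects of $\cC$, so all the $\Sym^jV$ are irreducible under $\Gamma'$. No proper closed subgroup of $SL(V)$ has this property. Hence $\Gamma'$ surjects onto $SL(V)$. The kernel is unipotent, so $\Gamma'$ is connected. We may now assume $m\geq 2$.

By the Levi-Malcev theorem, we may conjugate $\Gamma'$ and assume that $\Lie\Gamma'$ contains $\mathfrak{sl}(V)$. As the representations $\Sym^jV^\vee$ are irreducible and pairwise nonisomorphic, $\Lie\Gamma'$ is a sum of some of them.

Suppose that it does not contain $\Sym^3V^\vee$. Then the image of $\Pi$ in $\Gamma_2$ is reductive, so every exact sequence of representations of $\Gamma_2$ gives a split sequence of bundles. This applies to the sequence of $1$-jets of vector fields
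$$0\lra \Omega^1_X\otimes T_X\lra J^1(T_X)\lra T_X\lra 0.$$
A splitting of this sequence is a holomorphic connection on $T_X$. By \cite{Ati57}, no such connection exists, since $c_2(X)=24$.

Thus $\Lie\Gamma'$ contains $\Sym^3V^\vee$. The Poisson bracket maps $\Sym^3V^\vee\otimes\Sym^jV^\vee$ onto $\Sym^{j+1}V^\vee$, so that $\Lie\Gamma'=\Lie\Gamma$.
\end{proof}

\subsubsection{}
The group $\Gamma$ acts on the space $V^m$ of arcs $v_1t+\ldots+v_mt^m$ modulo $t^{m+1}$, hence on the algebra $\C[V^m]$ of polynomial functions on that space.

\begin{lemma}\label{lemma:socle}
Every nonzero subrepresentation of $\C[V^m]$ contains, for some $j\geq 0$, the space $\Sym^jV^\vee$ of homogeneous polynomials of degree $j$ in $v_1$.
\end{lemma}

\begin{proof}
Let $2\leq i\leq m$, and let $\xi$ be the Hamiltonian vector field of an element of $\Sym^{i+1}V^\vee$. Then $\exp(\xi)\in U$ fixes $v_1, \ldots, v_{i-1}$ and adds $\xi(v_1)$ to $v_i$. If $v_1\neq 0$, the vector $\xi(v_1)$ may be chosen arbitrarily. Hence $U$ acts transitively on the arcs with a given nonzero $v_1$, and
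$$\C[V^m]^U=\bigoplus_{j\geq 0}\Sym^jV^\vee.$$
The $U$-invariants of a nonzero subrepresentation form a nonzero $SL(V)$-stable subspace of this sum, which must contain one of the summands.
\end{proof}

\subsection{Chern classes}

If the diagonal torus of $SL(V)$ acts on $W$ with weights $w_1, \ldots, w_r$, the splitting principle and the equality $c_2(X)=24$ give
\begin{equation}\label{equation:weights}
c_1(W_X)=0,\qquad c_2(W_X)=12\sum_i w_i^2.
\end{equation}

Give the coordinates of $v_i$ the degree $i$. The action of $\Gamma$ commutes with rescaling $t$, so it preserves this grading of $\C[V^m]$. Let $E_m$ be the bundle associated to the space of polynomials of degree at most $m$. Define integers $r_j$, $R_m$ and $\gamma_m$ by
$$\sum_{j\geq 0} r_jq^j=\prod_{i\geq 1}(1-q^i)^{-2},\qquad R_m=\sum_{j=0}^m r_j,\qquad \gamma_m=12\sum_{j=0}^m jr_j.$$
For $m=0, 1, 2, 3, 4$, the pairs $(R_m, \gamma_m)$ are
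$$(1, 0),\quad (3, 24),\quad (8, 144),\quad (18, 504),\quad (38, 1464).$$
The next computation is that of the Witten genus of a $K3$ surface.

\begin{proposition}\label{proposition:Chern}
The bundle $E_m$ has rank $R_m$ and second Chern class $\gamma_m$.
\end{proposition}

\begin{proof}
For $j\leq m$, the character of the part of degree $j$ of $\C[V^m]$ is the coefficient of $q^j$ in
$$\Phi=\prod_{i\geq 1}(1-zq^i)^{-1}(1-z^{-1}q^i)^{-1}.$$
Setting $z=1$ gives the rank. At $z=1$, we also have $z\partial_z\log\Phi=0$ and
$$(z\partial_z)^2\log\Phi=2\sum_{i, k\geq 1}kq^{ik}=q\partial_q\log\Phi.$$
Hence $(z\partial_z)^2\Phi=q\partial_q\Phi$ at $z=1$. The squares of the weights in degree $j$ thus add up to $jr_j$, and we apply \eqref{equation:weights}.
\end{proof}

\section{Curves that move isotrivially have small genus}

\subsection{Statement of the bounds}

Throughout this section, $X$ is a complex $K3$ surface with $\Pic(X)=\Z H$, $H$ ample and $H^2=2p-2$. We fix an integral curve $D\in|nH|$, with normalization $C$ of genus $g$, and we denote by $\nu : C\to X$ the induced map.

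A \emph{motion of order $m$} of $\nu$ is a morphism
$$C\times\Spec\C[t]/(t^{m+1})\lra X$$
that extends $\nu$ and whose first-order term $s\in H^0(C, \nu^*T_X)$ is nonzero. The general member of an isotrivial family has motions of every order.

\begin{theorem}\label{theorem:explicit}
Let $m\geq 1$, and assume that $\nu$ has a motion of order $m$. Then
$$g-1\leq n^2\Big(\frac{p-1}{R_m}+\gamma_m\Big).$$
If $n=1$, then moreover
$$g-1\leq \frac{p}{R_m}+\gamma_m-R_m.$$
\end{theorem}

The first inequality also holds for $m=0$, by adjunction. For an isotrivial family in $|H|$, the cases $m=1, 2, 3$ of the second one read
$$g\leq \frac p3+22,\qquad g\leq\frac p8+137,\qquad g\leq \frac p{18}+487.$$

\subsection{Evaluating jet differentials along a motion}

\begin{definition}\label{definition:admissible}
Let $E$ be a vector bundle on $X$ with $c_1(E)=0$. A morphism $\phi : E\to\nu_*\cO_C$ is \emph{admissible} if the following conditions hold:
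\begin{enumerate}[(i)]
\item the image of $\phi$ contains $\cO_D$;
\item every subsheaf of $E$ has degree at most $0$;
\item every nonzero subsheaf of $\ker\phi$ has degree at most $-H^2$.
\end{enumerate}
\end{definition}

Let $W\subset\C[V^m]$ be a finite-dimensional subrepresentation containing the constants. The fiber of $W_X$ at $x$ is a space of functions on the arcs of order $m$ through $x$. A motion of order $m$ assigns to each point $c$ of $C$ such an arc through $\nu(c)$. Evaluation defines a morphism $\nu^*W_X\to\cO_C$, that is, a morphism
$$\phi : W_X\lra\nu_*\cO_C.$$

\begin{proposition}\label{proposition:admissible}
The morphism $\phi$ is admissible.
\end{proposition}

\begin{proof}
Condition (i) holds because $W$ contains the constants, and (ii) holds because $W_X$ lies in $\cC$.

Let $G$ be a nonzero subsheaf of $\ker\phi$. Its degree is a nonpositive multiple of $H^2$. Suppose that it is zero. Then $G$ coincides with its saturation $\overline G$ in $W_X$ outside a finite set. As $\nu_*\cO_C$ has no nonzero subsheaf with finite support, $\phi$ vanishes on $\overline G$.

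By Lemma \ref{lemma:subobjects}, Proposition \ref{proposition:holonomy} and Lemma \ref{lemma:socle}, $\overline G$ contains the subbundle $\Sym^j\Omega^1_X$ for some $j$. On this subbundle, $\phi$ is the contraction with $s^j$, which is nonzero. This contradiction proves (iii).
\end{proof}

\subsection{An inequality for admissible morphisms}

\begin{proposition}\label{proposition:inequality}
Let $\phi : E\to\nu_*\cO_C$ be admissible, with $E$ of rank $R$. Then
$$g-1\leq n^2\Big(\frac{p-1}{R}+c_2(E)\Big).$$
If $n=1$, then moreover $g-1\leq p/R+c_2(E)-R$.
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{}
Assume first that $n=1$, and let $F=\ker\phi$. The image of $\phi$ has finite colength in $\nu_*\cO_C$, so its Euler characteristic is at most $1-g$. Hence
$$c_1(F)=-H,\qquad \ch_2(F)\geq g-1-c_2(E).$$
By (iii), a subsheaf of $F$ of rank $r$, with $0<r<R$, has slope at most $-H^2/r$, which is less than $\mu(F)$. Thus $F$ is stable, and \eqref{equation:Mukai} gives
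$$2R\,(g-1-c_2(E))\leq 2p-2R^2.$$
This is the second inequality.

\subsubsection{}
Now let $n$ be arbitrary. Choose a positive integer $\kappa$ such that $T_X((\kappa-n)H)$ is globally generated, so that $\Omega^1_X(D)$ is a subbundle of a direct sum of copies of $\cO_X(\kappa H)$.

Spread out all the data over a finitely generated subring of $\C$. In a flat family of torsion-free sheaves, the existence of a subsheaf of given rank and of degree at least a given number in a geometric fiber is a closed condition. This follows from Grothendieck's boundedness lemma and the properness of Quot schemes, as in the proof of \cite[Proposition 2.3.1]{HL10}. Conditions (ii) and (iii), which only involve degrees, therefore persist over a dense open subset of the base. So does (i).

For arbitrarily large primes $\ell$, we thus obtain the same situation over an algebraically closed field of characteristic $\ell$, with the same numbers $p$, $n$, $g$, $R$, $c_2(E)$ and $\kappa$. We work over such a field with $\ell\geq n$, and keep the same notation. The Picard number of $X$ may have jumped, but it plays no further role.

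\subsubsection{}
Let $\Fr$ be the absolute Frobenius of $X$. Let $\eta$ be the generic point of $D$, and let $f$ be an equation of $D$ at $\eta$. The stalk of $\Fr^*\nu_*\cO_C$ at $\eta$ is $\cO_{X, \eta}/f^\ell$. Put $a=\lfloor \ell/n\rfloor$. Let $F$ be the kernel, and $M$ the image, of the composition
$$\Fr^*E\lra \cO_{X, \eta}/f^\ell\lra\cO_{X, \eta}/f^a,$$
where the first map is induced by $\Fr^*\phi$ and the targets are viewed as constant sheaves on $D$.

The sheaf $M$ is locally generated by the $\ell$-th powers of the sections in the image of $\phi$. By (i), it contains $\cO_{aD}$. By Lemma \ref{lemma:local}, the quotient $M/\cO_{aD}$ has length at most $a^2\delta$, where $\delta=D^2/2+1-g$ is the length of $\nu_*\cO_C/\cO_D$. Since $\chi(\cO_{aD})=-a^2D^2/2$, we find $\chi(M)\leq -a^2(g-1)$. Consequently,
\begin{equation}\label{equation:F}
\deg F=-anH^2,\qquad \ch_2(F)\geq a^2(g-1)-\ell^2c_2(E).
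\end{equation}

\begin{lemma}\label{lemma:gaps}
Two consecutive slopes in the Harder-Narasimhan filtration of $F$ differ by at most $\kappa H^2$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the canonical connection on $\Fr^*E$. The map from $\Fr^*E$ to $\cO_{X, \eta}/f^\ell$ is horizontal, and derivations send $(f^a)$ into $(f^{a-1})$. Hence $\nabla$ maps $F$ into $F\otimes\Omega^1_X(D)$.

Suppose that there is a larger gap at a step $G'$ of the filtration, with $0\neq G'\neq F$. The $\cO_X$-linear map
$$G'\lra (F/G')\otimes\Omega^1_X(D)$$
induced by $\nabla$ vanishes by the choice of $\kappa$. The generic fiber of $G'$ is thus stable under $\nabla$. By Cartier descent \cite[Theorem 5.1]{Kat70}, there is a saturated subsheaf $G$ of $E$ with $G'=\Fr^*G\cap F$.

If $\phi(G)=0$, then $G'=\Fr^*G$, and (iii) gives
$$\deg G'=\ell\deg G\leq -\ell H^2\leq -anH^2.$$
Otherwise, $G_\eta$ surjects onto the field $\cO_{X, \eta}/f$, so that $(\Fr^*G)_\eta$ surjects onto $\cO_{X, \eta}/f^a$. Then (ii) gives
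$$\deg G'=\ell\deg G-anH^2\leq -anH^2.$$
In both cases $\deg G'\leq\deg F<0$. Since $G'$ has smaller rank than $F$, we get $\mu(G')<\mu(F)$. This is impossible for a step of the Harder-Narasimhan filtration.
\end{proof}

\subsubsection{}
Refine the Harder-Narasimhan filtration of $F$ to a filtration with stable quotients, of ranks $\rho_i$ and slopes $\mu_i$. By Lemma \ref{lemma:gaps}, $|\mu_i-\mu(F)|\leq R\kappa H^2$. Applying \eqref{equation:Bogomolov} to each quotient, we obtain
$$\ch_2(F)\leq\frac{R\,\mu(F)^2+\sum_i\rho_i(\mu_i-\mu(F))^2}{2H^2}\leq \frac{a^2n^2(p-1)}{R}+R^3\kappa^2(p-1).$$
Together with \eqref{equation:F}, this gives
$$g-1\leq \frac{n^2(p-1)}{R}+\frac{\ell^2}{a^2}\,c_2(E)+\frac{R^3\kappa^2(p-1)}{a^2}.$$
As $\ell$ tends to infinity, $\ell/a$ tends to $n$ and the last term tends to $0$. This proves Proposition \ref{proposition:inequality}. \qed

\subsection{Proofs of the bounds}

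\begin{proof}[Proof of Theorem \ref{theorem:explicit}]
By Proposition \ref{proposition:admissible}, a motion of order $m$ gives an admissible morphism $E_m\to\nu_*\cO_C$. We apply Propositions \ref{proposition:Chern} and \ref{proposition:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We need two estimates for $R_m$. This number counts the monomials of degree at most $m$ in a set of variables with two elements in each positive degree.

A monomial of degree $m+1$ is the product of a monomial of degree at most $m$ and one of the two variables of the complementary degree. Hence $R_{m+1}\leq 3R_m$. If $k(k+1)\leq m$, the squarefree monomials in the variables of degree at most $k$ show that $R_m\geq 4^k$. Hence $m\leq (2+\log_4R_m)^2$.

Let $N=\sqrt p/\log p$, so that $N\geq 1$. By the first estimate, there is an $m\geq 0$ with $N/3<R_m\leq N$. Since $\gamma_m\leq 12mR_m$, Theorem \ref{theorem:explicit} applied to a general member of the family gives
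$$\frac{g-1}{n^2}\leq \frac{3p}{N}+12N(2+\log_4N)^2.$$
The right-hand side is at most an absolute constant times $\sqrt p\log p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:first-order}]
A nonzero section of $\nu^*T_X$ is a motion of order $1$. We apply Proposition \ref{proposition:admissible} with $m=1$ to the space $W$ of polynomials of degree at most $k$ on $V$. The bundle $W_X$ has rank $R=(k+1)(k+2)/2$, and \eqref{equation:weights} gives
$$c_2(W_X)=k(k+1)(k+2)(k+3)\leq 4R^2.$$
Choose $k\geq 0$ such that $p^{1/3}/3<R\leq p^{1/3}$. Proposition \ref{proposition:inequality} then gives $g-1\leq 7n^2p^{2/3}$.
\end{proof}

\section{Very general $K3$ surfaces}

\subsection{The Kuga-Satake bound}

Let $(X, H)$ be a primitively polarized complex $K3$ surface of genus $p$, and let $T$ be the orthogonal of $H$ in $H^2(X, \Q)$. It has dimension $21$. Assume that the Hodge group of $T$ is $SO(T)$. This holds for very general $(X, H)$, and it implies that $\Pic(X)=\Z H$.

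The following bound is known, see \cite[Section 3]{CG26}. It comes from the universality of the Kuga-Satake construction. We include the argument, following \cite[Sections 3.2 and 4.2]{Cha21}.

\begin{proposition}\label{proposition:KS}
Every isotrivial family on $X$ has genus at least $512$.
\end{proposition}

\begin{proof}
Let $f : B\times C\to X$ be such a family, and let $\overline B$ be the smooth compactification of $B$. The Hodge structure $T$ is simple and is not of Tate type. Resolving the indeterminacies of $f$ and pulling back, we obtain an embedding of Hodge structures
$$T\hookrightarrow H^1(\overline B, \Q)\otimes H^1(C, \Q).$$
The Hodge group of $H^1(\overline B, \Q)\oplus H^1(C, \Q)$ is reductive and surjects onto $SO(T)$. Its complex Lie algebra is therefore a product $\mathfrak{so}(T_\C)\times\mathfrak g$.

An irreducible constituent of $H^1(\overline B, \C)\oplus H^1(C, \C)$ is a tensor product $W\otimes W'$ of irreducible representations of the two factors. The Hodge cocharacter has at most two weights on it, and they differ by $1$. The same is then true of its first component acting on $W$. By Satake's classification \cite[1.3.9]{Del79}, $W$ is either trivial or the spin representation, which has dimension $2^{10}$.

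If $\mathfrak{so}(T_\C)$ acted trivially on $H^1(C, \C)$, then $T_\C$ would be a sum of trivial and spin representations, which it is not. Hence $2g\geq 2^{10}$.
\end{proof}

\subsection{Nonexistence of isotrivial families}

\begin{theorem}\label{theorem:very-general}
Let $(X, H)$ be as above. If $p<3000$, there is no isotrivial family of curves in $|H|$. If $p\leq 312$, there is none in $|2H|$.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition:KS}, such a family has genus $g\geq 512$. If $n=1$, Theorem \ref{theorem:explicit} with $m=2$ gives $512\leq p/8+137$, that is, $p\geq 3000$. If $n=2$, the same theorem with $m=1$ gives
$$511\leq 4\Big(\frac{p-1}{3}+24\Big),$$
so that $p\geq 313$.
\end{proof}

\begin{thebibliography}{Kap99}

\bibitem[Ati57]{Ati57} M.~F.~Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem[BK08]{BK08} V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), 183--211.

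\bibitem[Cha21]{Cha21} F.~Charles, \emph{Two results on the Hodge structure of complex tori}, arXiv preprint, 2021.

\bibitem[CG22]{CG22} X.~Chen and F.~Gounelas, \emph{Curves of maximal moduli on K3 surfaces}, Forum Math. Sigma 10 (2022).

\bibitem[CG26]{CG26} X.~Chen and F.~Gounelas, \emph{Isotrivial smooth curves on surfaces}, arXiv:2607.19256.

\bibitem[Del72]{Del72} P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972), 206--226.

\bibitem[Del79]{Del79} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 247--289.

\bibitem[DM82]{DM82} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[DH22]{DH22} Y.~Dutta and D.~Huybrechts, \emph{Maximal variation of curves on K3 surfaces}, Tunis. J. Math. 4 (2022).

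\bibitem[GG80]{GG80} M.~Green and P.~Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, in The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Kap99]{Kap99} M.~Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.

\bibitem[Kat70]{Kat70} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[Laz86]{Laz86} R.~Lazarsfeld, \emph{Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

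\bibitem[Par88]{Par88} K.~Paranjape, \emph{Abelian varieties associated to certain K3 surfaces}, Compositio Math. 68 (1988), 11--22.

\bibitem[Sch96]{Sch96} C.~Schoen, \emph{Varieties dominated by product varieties}, Internat. J. Math. 7 (1996), 541--571.

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
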